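\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\maxdet}{MAXDET}
\DeclareMathOperator{\Vol}{VOL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\intercal}

\title{Composable Core-sets for Determinant Maximization:\\
Tight Bounds for the Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the Greedy algorithm performs as a composable core-set for determinant maximization. Indyk, Mahabadi, Oveis Gharan and Rezaei (ICML 2019) proved an approximation factor of $C^{k^2}$ and suggested that it could be improved. Gollapudi, Mahabadi and Sivashankar (NeurIPS 2023) then stated the almost optimal factor $O(k)^{3k}$. We show that the latter theorem is false: the true factor is $2^{k^2+O(k\log k)}$.
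We then find the factor of Greedy when it is allowed to continue past $k$ points. With $k+s$ points, $s<k$, it is $\exp(\Theta(k^2\log(s+2)/(s+1)))$. With $3k$ points it is at most $O(k\log k)^k$, and every further $k$ points replace the logarithm by its own logarithm. The factor $O(k)^k$, which matches the known $k^{k-o(k)}$ lower bound for all small core-sets, is reached after $\Theta(k\log^*k)$ steps and no sooner.
\end{abstract}

\section{Introduction}
Determinant maximization asks for $k$ vectors of a finite set $P\subset\R^d$ whose Gram determinant is as large as possible. We write $\maxdet_k(P)$ for the optimum. This is the MAP inference problem for determinantal point processes (DPPs), and it can be approximated within $e^{k+o(k)}$ in polynomial time \cite{Nik15}.

When the data is spread over many machines, one would like each machine to forward only a few of its points. A map $c$ with $c(P)\subseteq P$ is an \emph{$\alpha$-composable core-set} \cite{IMMM14} if all point sets $P_1,\dots,P_m$ satisfy
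\[
\maxdet_k\Big(\bigcup_i P_i\Big)\le\alpha\cdot\maxdet_k\Big(\bigcup_i c(P_i)\Big).
\]
An LP-based algorithm achieves $\alpha=\tilde O(k)^k$ with $O(k\log k)$ points, and no core-set of polynomial size does better than $k^{k-o(k)}$ \cite{IMOR20}. Local Search achieves $O(k)^{2k}$ with $k$ points \cite{IMOR19}.

\paragraph{Is Greedy almost optimal?}
The algorithm most used in practice is Greedy, which repeatedly adds the point farthest from the span of the points it has already chosen. For it, \cite{IMOR19} proved the factor $(2k\cdot3^k)^{2k}$ and ended by observing that the experiments point to a better bound. This question has been regarded as settled by \cite{GMS23}. Theorem~5 of that paper (in the arXiv numbering) states that exchanging one point of the greedy solution increases its volume by a factor of at most $1+\sqrt k$. Theorem~4 deduces the factor $O(k)^{3k}$.

Both statements are false. For the first, take $k=3$ and
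\[
q_1=(1000,0,0),\quad q_2=(-900,100,0),\quad q_3=(-900,-90,10),\quad v=(900,90,9).
\]
Greedy selects $q_1,q_2,q_3$ without ties. Since $v=3.249\,q_1+1.71\,q_2+0.9\,q_3$, exchanging $q_1$ for $v$ multiplies the volume by $3.249>1+\sqrt3$. This is a small case of Kahan's matrix \cite{Kah66}. The proof in \cite{GMS23} bounds the norm of the inverse of a unit triangular matrix by its largest eigenvalue, which is not valid.

Two questions therefore remain. What is the factor of Greedy? And if it is poor, can it be repaired by running Greedy longer, with no exchanges and no linear programs? We answer both.

\subsection{Our Contributions}
After $k$ steps, we let Greedy add the point that most increases the sum of all $k\times k$ principal minors of the Gram matrix of the chosen points (Algorithm~\ref{alg}). This sum is the normalizer of the $k$-DPP on these points. For $d=k$ the rule is the classical sequential rule for $D$-optimal design \cite{Wyn70}.

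For $t\ge k$, let $\alpha(k,t)$ be the smallest $\alpha$ such that Greedy with $t$ steps is an $\alpha$-composable core-set in every dimension, however ties are broken. It is nonincreasing in $t$. All our lower bounds hold already for $d=k$, with at most $k$ machines, and for every tie-breaking rule.

\paragraph{Greedy with $k$ steps.}
The quadratic exponent of \cite{IMOR19} is necessary, and we find its leading constant.

\begin{theorem}\label{thm:k}
$\alpha(k,k)=2^{k^2+O(k\log k)}$. In particular, $\alpha(k,k)\ge 2^{k^2}/(72k)^k$.
\end{theorem}

\paragraph{Fewer than $2k$ steps.}
Additional steps help, but a factor of $k^{O(k)}$ requires $\Omega(k)$ of them.

\begin{theorem}\label{thm:2k}
For all sufficiently large $k$ and all $0\le s<k$,
\[
\log\alpha(k,k+s)=\Theta\!\left(\frac{k^2\log(s+2)}{s+1}\right).
\]
\end{theorem}

\paragraph{More than $2k$ steps.}
Let $L_0=k$ and $L_{j+1}=\max\{1,\log_2L_j\}$. Thus $\log^*k$ is the first $j$ with $L_j=1$.

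\begin{theorem}\label{thm:long}\leavevmode
\begin{enumerate}
\item[(a)] For $p\ge1$ and $1\le s\le k$, we have
$\alpha(k,pk+s)\le\big(2(p+1)k\,(30L_{p-1})^{k/s}\big)^k$.
\item[(b)] If $p\ge2$, $L_{p-1}\ge2^{10}$ and $k\le t\le(p+1)k-k^{4/5}$, then
$\alpha(k,t)\ge\big(2^{-13}kL_{p-1}\big)^k$.
\item[(c)] $\alpha(k,t)\le O(k)^k$ for $t\ge2k(\log^*k+2)$. Conversely, for every constant $\gamma$, the bound $\alpha(k,t)\le(\gamma k)^k$ requires $t\ge k(\log^*k-O_\gamma(1))$.
\end{enumerate}
\end{theorem}

So $2k$ greedy steps give the guarantee $O(k)^{2k}$ of Local Search. With $3k$ steps we get $(180\,k\log_2k)^k$, which is the $\tilde O(k)^k$ guarantee of the LP-based algorithm with fewer points. With $4k$ steps we get $O(k\log\log k)^k$. For fixed $p\ge2$, parts (a) and (b) meet at $t=\lfloor(p+1)k-k^{4/5}\rfloor$, where $\alpha(k,t)=\Theta(kL_{p-1})^k$.

\paragraph{Techniques.}
For the upper bounds we show that directional heights are preserved once no remaining point has a large marginal gain (Section~\ref{sec:height}). We then compare the successive gains with the roots of a real-rooted polynomial, which makes the analysis independent of $d$ (Section~\ref{sec:upper}). For the lower bounds, each machine holds a point that Greedy overlooks, and we arrange that the losses on different machines multiply (Sections~\ref{sec:k} and~\ref{sec:lower}).

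\subsection{Related Work}
The offline guarantee of Greedy is studied in \cite{CM09}. Local Search core-sets have been extended to strongly Rayleigh and log-concave distributions \cite{AV22} and to constrained problems \cite{MV22}. Local Search also gives volumetric spanners of size $O(d)$ \cite{BMV23}. Our Lemma~\ref{lem:height} is in the spirit of the spectral spanners of \cite{IMOR20}, and we use the directional height framework of \cite{IMOR19}.

The first $k$ steps of Greedy coincide with column-pivoted QR. In numerical linear algebra it is well known that a single exchange can then gain a factor exponential in $k$, and at most about $2^k$ \cite{Kah66,GE96}. The same factor is sharp when greedy reduced bases are compared with Kolmogorov widths \cite{BCD11}. Theorem~\ref{thm:k} determines how these losses combine across machines.

The idea of applying the AM--GM inequality to the determinant formed by a window of greedy steps comes from \cite{DPW13}, and Lemma~\ref{lem:epoch} is a weighted refinement of it. For $d=k$, the usual analysis of methods that add one point at a time needs $O(d\log\log d)$ steps to reach a constant factor \cite{Kha96,KY05}; compare Remark~\ref{rem:design}.

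\section{Preliminaries}
Point sets are finite and may contain repeated points. We write $\langle S\rangle$ for the span of $S$, $\Vol(S)$ for the volume of the parallelepiped spanned by $S$, and $e_1,e_2,\dots$ for the standard basis. Let $\sigma_j(A)$ be the $j$-th elementary symmetric polynomial of the eigenvalues of $A$. By the Cauchy--Binet formula,
\[
D_j(S):=\sum_{W\subseteq S,\ |W|=j}\Vol^2(W)=\sigma_j(A_S),\qquad\text{where } A_S=\sum_{v\in S}vv^\T.
\]

\begin{algorithm}[h]
\caption{Greedy with $t$ steps}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} A point set $P\subset\R^d$ and integers $t\ge k$.
\STATE Let $r=\min\{k,\rank P\}$ and $C_0=\emptyset$.
\FOR{$i=1$ {\bfseries to} $t$}
\STATE Let $C_i=C_{i-1}+v$, where $v\in P\setminus C_{i-1}$ maximizes $D_{\min\{i,r\}}(C_{i-1}+v)$.
\ENDFOR
\STATE {\bfseries Return} $C_t$.
\end{algorithmic}
\end{algorithm}

\paragraph{The Greedy algorithm.}
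The first $r$ steps of Algorithm~\ref{alg} are the usual ones. Each $D_j$ is a coefficient of the characteristic polynomial of a Gram matrix. Hence the algorithm runs in polynomial time and needs only $O(t|P|)$ queries to an inner product oracle. We ignore the trivial case $r=0$. If $P$ is exhausted, the algorithm stops, and for the analysis we imagine that it goes on adding zero vectors.

Given a set $S$ with $D_r(S)>0$, the \emph{gain} of $v$ is $D_r(S+v)/D_r(S)-1$. For $i>r$, let $\ell_i$ be the gain of the point chosen in step $i$, and let $y_i=1+\ell_i$. If $d=r$, the gain equals $v^\T A_S^{-1}v$, so it does not change under invertible linear maps.

\subsection{Core-sets}
The \emph{directional height} of $P$ with respect to a subspace $\cH$ is $h(P,\cH)=\max_{v\in P}\dist(v,\cH)$. A subset $C\subseteq P$ is a \emph{$\beta$-approximate core-set for the $j$-directional height} if $h(P,\cH)\le\beta\,h(C,\cH)$ for all $\cH$ of dimension $j-1$.

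\begin{theorem}[{\cite[Corollary 3.4]{IMOR19}}]\label{thm:imor}
If $c(P)$ is a $\beta$-approximate core-set for the $k$-directional height of every $P$, then $c$ is a $\beta^{2k}$-composable core-set for determinant maximization.
\end{theorem}

\subsection{Rescaling}
Our first lemma is the standard combination of rescaling and Hadamard's inequality.

\begin{lemma}\label{lem:rescale}
Let $q_1,\dots,q_j\in P$ be linearly independent. Put $F_i=\langle q_1,\dots,q_i\rangle$ and $h_i=h(P,F_{i-1})$. Let $T$ be the linear map that divides the $i$-th Gram--Schmidt direction by $h_i$ for $i\le j$, and divides $F_j^\perp$ by $h_j$. Then every $j$-subset $W\subseteq P$ satisfies
\[
\Vol^2(W)\le\Vol^2(TW)\prod_{i=1}^jh_i^2\le j^j\prod_{i=1}^jh_i^2 .
\]
\end{lemma}
\begin{proof}
We have $h_1\ge\dots\ge h_j>0$, and these are the $j$ largest singular values of $T^{-1}$. This gives the first inequality. For $v\in P$, the first $j-1$ Gram--Schmidt coordinates of $Tv$ lie in $[-1,1]$, and its component in $F_{j-1}^\perp$ has norm at most $1$. So $\|Tv\|^2\le j$, and Hadamard's inequality gives the second.
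\end{proof}

The next lemma lets us dictate the first choices of Greedy. Let $E_\eps=\diag(\eps,\eps^2,\dots,\eps^k)$. Applying $E_\eps$ to all machines in $\R^k$ does not change ratios of $k\times k$ determinants.

\begin{lemma}\label{lem:graded}
Let $g_1,\dots,g_n\in P\subset\R^k$. Suppose that for each $i\le n$, coordinate $i$ of $g_i$ is $1$, its coordinates $i+1,\dots,n$ are $0$, and coordinate $i$ of every other point of $P$ lies in $(-1,1)$. Then for all small $\eps>0$, Greedy on $E_\eps P$ begins by selecting $E_\eps g_1,\dots,E_\eps g_n$, without ties.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, $\Vol^2(E_\eps g_1,\dots,E_\eps g_{i-1},E_\eps v)=\eps^{i(i+1)}(v_i^2+O(\eps^2))$.
\end{proof}

\section{From Gains to Directional Height}\label{sec:height}
We show that a point with small gain cannot be much higher than the chosen points.

\begin{lemma}\label{lem:height}
Let $S\subseteq P$ and $v\in P\setminus S$ satisfy $D_j(S)>0$ and $D_j(S+v)\le(1+\ell)D_j(S)$. Let $\cH$ be a subspace, and assume that $\dim\cH<j$ or $\rank P=j$. Then
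\[
\dist(v,\cH)^2\le2\ell\sum_{q\in S}\dist(q,\cH)^2 .
\]
\end{lemma}
\begin{proof}
Let $A=A_S$ and let $\Pi$ be the orthogonal projection onto $\cH^\perp$. The sum on the right is $\tr(\Pi A)$. If $\rank P=j$, then $v^\T A^{-1}v\le\ell$ inside $\langle P\rangle$. So $vv^\T\preceq\ell A$, and we take the trace against $\Pi$.

Now let $\dim\cH<j$. Work in an eigenbasis of $A$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and let $\lambda_{-i}$ be this list without $\lambda_i$. Put $\tau=\sum_{i\ge j}\lambda_i>0$. As $\Pi$ has rank at least $d-j+1$, we have $\tau\le\tr(\Pi A)$. Every set of $j$ indices contains an index that is at least $j$. Hence $\sigma_j(\lambda_{-i})\le\tau\,\sigma_{j-1}(\lambda_{-i})$, and
\[
\sigma_j(A)=\lambda_i\sigma_{j-1}(\lambda_{-i})+\sigma_j(\lambda_{-i})\le(\lambda_i+\tau)\,\sigma_{j-1}(\lambda_{-i}).
\]
Since $\sigma_j(A+vv^\T)-\sigma_j(A)=\sum_iv_i^2\,\sigma_{j-1}(\lambda_{-i})$, it follows that $\sum_iv_i^2/(\lambda_i+\tau)\le\ell$. Equivalently, $vv^\T\preceq\ell(A+\tau I)$. For every unit vector $u\in\cH^\perp$ we get $\langle u,v\rangle^2\le\ell(u^\T Au+\tau)\le2\ell\tr(\Pi A)$.
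\end{proof}

Taking $S=C_t$ and $j=r$, and applying Theorem~\ref{thm:imor}, we obtain the following.

\begin{corollary}\label{cor:gain}
If $t\ge k$ and $\ell_{t+1}\le\ell$ in every run of Greedy, then $\alpha(k,t)\le\max\{1,2t\ell\}^k$.
\end{corollary}

\section{Greedy with $k$ Steps}\label{sec:k}
In this section we prove Theorem~\ref{thm:k}. The upper bound rests on the following lemma, which we will also use for Theorem~\ref{thm:2k}.

\begin{lemma}\label{lem:exchange}
Let $j\le r$, and let $X$ be any set of $s$ points of $P\setminus C_j$. Then
\[
D_j(C_j\cup X)\le\binom{j+s}{j}^{2}(s+1)^{2j}\,D_j(C_j).
\]
\end{lemma}

\paragraph{The upper bound.}
Fix $j\le k$ and put $j'=\min\{j,\rank P\}$. By Lemma~\ref{lem:exchange} with $s=1$, we may apply Lemma~\ref{lem:height} to $S=C_{j'}$ with $\ell=(j+1)^24^j$. Thus the output of Greedy is a $\beta_j$-approximate core-set for the $j$-directional height, for every $j\le k$, where $\beta_j^2=2j(j+1)^24^j$.

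Let $U$ be the union of the inputs of all machines, and assume that $\rank U\ge k$. Choose $q_1,\dots,q_k$ greedily from the union of the core-sets, and let $F_j=\langle q_1,\dots,q_j\rangle$ and $h_j=h(U,F_{j-1})>0$. Then $\dist(q_j,F_{j-1})\ge h_j/\beta_j$. By Lemma~\ref{lem:rescale},
\[
\maxdet_k(U)\le k^k\prod_{j=1}^kh_j^2\le k^k\prod_{j=1}^k\beta_j^2\cdot\Vol^2(q_1,\dots,q_k).
\]
The factor on the right is $2^{k^2+O(k\log k)}$.

\paragraph{The lower bound.}
Let $k\ge2$, $c=1-1/k$ and $P_1=\{e_1,\dots,e_k\}$. For $2\le j\le k$, let $P_j$ consist of $e_j,\dots,e_k$, the points
\[
g_i=e_i-c\sum_{a<i}e_a+e_j\qquad(1\le i<j),
\]
and the point
\[
v_j=\sum_{i<j}c(1+c)^{j-1-i}g_i=c\sum_{a<j}e_a+\big((1+c)^{j-1}-1\big)e_j .
\]
The last equality follows by summing a geometric series in each coordinate. Machine $j$ receives $E_\eps P_j$ for a small $\eps$. By Lemma~\ref{lem:graded}, Greedy first selects the images of $g_1,\dots,g_{j-1}$. From then on $v_j$ lies in the span of the chosen points, while $e_j,\dots,e_k$ complete them to a basis. So $v_j$ is left out.

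Undo the scaling. All selected points lie in $[-1,1]^k$, so any $k$ of them have Gram determinant at most $k^k$. On the other hand, $e_1,v_2,\dots,v_k$ form a triangular matrix. For $1\le i<k$ we have $(1+c)^i=2^i(1-\frac1{2k})^i\ge2^{i-1}$ and $(1+c)^i\ge3/2$, and hence $(1+c)^i-1\ge2^i/6$. The optimum is therefore at least $\prod_{i=1}^{k-1}4^i/36\ge2^{k^2}/72^k$. This proves Theorem~\ref{thm:k}.

\begin{remark}
It would not help to continue Greedy by choosing the point farthest from the current span. To see this, give each machine $t-k$ very short orthogonal vectors in new dimensions. That rule spends all its additional steps on them, and the lower bound persists for every $t$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:exchange}}
Apply Lemma~\ref{lem:rescale} to the greedy points $q_1,\dots,q_j$, for which $\prod_ih_i^2=D_j(C_j)$. Extend their Gram--Schmidt basis by at most $s$ orthonormal vectors so that it spans $T(C_j\cup X)$. In this basis all points of $T(C_j\cup X)$ have coordinates in $[-1,1]$, and $Tq_i$ is supported on the first $i$ coordinates.

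Let $W$ be one of the $\binom{j+s}{j}$ subsets of $C_j\cup X$ of size $j$. Then $\Vol^2(TW)$ is a sum of at most $\binom{j+s}{j}$ squares of $j\times j$ minors. It suffices to show that each minor has at most $(s+1)^j$ nonzero terms in its Leibniz expansion.

Let $x=|W\cap X|\le s$. Order the columns with the points of $C_j$ first, by increasing index, and assign rows to the columns in this order. If the $a$-th column is $Tq_i$, then $i\le a+x$. The previous $a-1$ columns have used rows among the first $i$, so at most $x+1$ choices remain. Each of the last $x$ columns has at most $x$ choices. \qed

\section{Upper Bounds for Longer Runs}\label{sec:upper}
By Corollary~\ref{cor:gain}, it is enough to bound the gains. We use two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:roots}
The gains $\ell_{r+1},\ell_{r+2},\dots$ are nonincreasing. Moreover, for all $a\ge r$ and $m\ge1$ there are numbers $\mu_1\ge\dots\ge\mu_k\ge0$ such that
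\[
\prod_{i=1}^k(1+\mu_i)=\prod_{i=1}^my_{a+i}
\qquad\text{and}\qquad
\sum_{i>j}\mu_i\le m\,\ell_{a+j+1}\quad(0\le j<m).
\]
\end{lemma}

For $p\ge1$, let $Y_p$ be the geometric mean of $y_{pk+1},\dots,y_{pk+k}$.

\begin{lemma}\label{lem:epoch}
$Y_{p+1}\le2e\,(1+\ln Y_p)$.
\end{lemma}

\paragraph{The upper bound in Theorem~\ref{thm:2k}.}
Let $0\le s<k$. Monotonicity of the gains and Lemma~\ref{lem:exchange} give
\[
y_{k+s+1}^{\,s+1}\le\frac{D_r(C_{r+s+1})}{D_r(C_r)}\le16^k(s+2)^{2k}.
\]
Hence $\alpha(k,k+s)\le(4k)^k\,(4s+8)^{2k^2/(s+1)}$. The first factor is absorbed in the claimed bound, because $\log(s+2)/(s+1)\ge\log(k+1)/k$.

\paragraph{Theorem~\ref{thm:long}(a).}
By Lemma~\ref{lem:rescale}, $D_r(C_{2k})\le\binom{2k}{r}r^rD_r(C_r)\le(4k)^kD_r(C_k)$. Thus $Y_1\le4k$. We claim that $Y_p\le30L_{p-1}$ for all $p\ge1$. Indeed, if this holds for $p$, then
\[
Y_{p+1}\le2e(1+\ln30+\ln L_{p-1})\le2e(2+\ln30)L_p\le30L_p .
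\]
For $1\le s\le k$, monotonicity now gives $y_{pk+s}^{\,s}\le Y_p^k\le(30L_{p-1})^k$. Corollary~\ref{cor:gain} completes the proof.

\paragraph{The upper bound in Theorem~\ref{thm:long}(c).}
Let $t_0=k(\log^*k+2)$. The last estimate, with $p=\log^*k+1$ and $s=k$, gives $y_i\le30$ for $i\ge t_0$. In particular $\ln y_i\ge\ell_i/30$ for these $i$. Put $x(s)=s\,\ell_{t_0+s}/k$. Apply Lemma~\ref{lem:roots} with $a=t_0+s$, $m=s$ and $j=0$. By the AM--GM inequality,
\[
y_{t_0+2s}^{\,s}\le\prod_{i=1}^k(1+\mu_i)\le(1+x(s))^k .
\]
Taking logarithms, we get $x(2s)\le60\ln(1+x(s))\le60\sqrt{x(s)}$. As $x(k)\le29$, induction shows that $x(2^ik)\le3600$ for all $i\ge0$. Choosing $2^ik\in(t_0/2,t_0]$ yields
\begin{equation}\label{eq:final}
\ell_{2t_0+1}\le7200\,k/t_0 .
\end{equation}
By Corollary~\ref{cor:gain}, $\alpha(k,2t_0)\le(28800\,k)^k$.

\begin{remark}\label{rem:design}
Let $P$ span $\R^d$, take $k=d$, and repeat each point $2t_0+1$ times. Then \eqref{eq:final} says that after $t=O(d\log^*d)$ steps, every $v\in P$ satisfies $v^\T(A_{C_t}/t)^{-1}v=O(d)$. So Greedy finds a constant-factor $G$-optimal design in $O(d\log^*d)$ steps.
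\end{remark}

\subsection{Proof of Lemma~\ref{lem:roots}}
A real homogeneous polynomial $f$ is \emph{hyperbolic} with respect to $A$ if $f(A)\ne0$ and $x\mapsto f(xA+X)$ has only real roots for every real $X$. We use two known results.
\begin{itemize}
\item (G\aa rding \cite{Gar59}.) If $f$ is hyperbolic with respect to $I$, and $f(A+xI)\ne0$ for all $x\ge0$, then $f$ is hyperbolic with respect to $A$.
\item (Helton--Vinnikov \cite{HV07}, in the form of \cite{LPR05}.) Let $f(x_0,x_1,x_2)$ have degree $r$ and be hyperbolic with respect to $(1,0,0)$, with $f(1,0,0)=1$. Then $f=\det(x_0I+x_1M_1+x_2M_2)$ for some real symmetric $r\times r$ matrices $M_1,M_2$.
\end{itemize}
On symmetric matrices, $\sigma_r(xI+X)$ is a multiple of a derivative of $\det(xI+X)$, so $\sigma_r$ is hyperbolic with respect to $I$. By the first result it is hyperbolic with respect to $A=A_{C_a}$, which is positive semidefinite with $\sigma_r(A)>0$.

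Let $v_1,\dots,v_m$ be the points chosen in steps $a+1,\dots,a+m$. Fix $0\le j<m$, and put $X_1=\sum_{i\le j}v_iv_i^\T$ and $X_2=\sum_{i>j}v_iv_i^\T$. By the second result,
\[
f(x_0,x_1,x_2):=\frac{\sigma_r(x_0A+x_1X_1+x_2X_2)}{\sigma_r(A)}=\det(x_0I+x_1M_1+x_2M_2).
\]
Both $M_1$ and $M_2$ are positive semidefinite, since $f(x_0,1,0)$ and $f(x_0,0,1)$ are positive for $x_0>0$. Also $\rank M_1\le j$, since $f(1,x,0)$ has degree at most $j$.

Let $\mu_1,\dots,\mu_k$ be the eigenvalues of $M_1+M_2$ in decreasing order, padded with zeros. They are determined by $f(x_0,1,1)$, so they do not depend on $j$. Their product formula is $\prod_i(1+\mu_i)=f(1,1,1)=\prod_{i\le m}y_{a+i}$.

The function $\sigma_r$ is affine in every rank-one direction. Therefore
\[
\tr\big((I+M_1)^{-1}M_2\big)=\frac{\partial}{\partial x}\ln f(1,1,x)\Big|_{x=0}
\]
is the sum of the gains of $v_{j+1},\dots,v_m$ with respect to $C_{a+j}$. By the greedy choice, this sum is at most $m\,\ell_{a+j+1}$. Let $\Pi$ be the orthogonal projection onto $\ker M_1$. It has rank at least $r-j$, and $\Pi\preceq(I+M_1)^{-1}$. Hence
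\[
\sum_{i>j}\mu_i\le\tr\big(\Pi(M_1+M_2)\big)=\tr(\Pi M_2)\le\tr\big((I+M_1)^{-1}M_2\big)\le m\,\ell_{a+j+1}.
\]
Finally, take $m=2$ and $j=1$. Then $\ell_{a+2}=\tr((I+M_1)^{-1}M_2)\le\tr M_2$. The last quantity is the gain of $v_2$ with respect to $C_a$, which is at most $\ell_{a+1}$. \qed

\subsection{Proof of Lemma~\ref{lem:epoch}}
Apply Lemma~\ref{lem:roots} with $a=pk$ and $m=2k$. Write $\kappa_i=1+\mu_i$ and $z_i=y_{pk+i}$. Then $z_1\ge\dots\ge z_k\ge1$, and
\[
\prod_{i=1}^k\frac{\kappa_i}{z_i}=Y_{p+1}^k,\qquad\sum_{i=j}^k\kappa_i\le2kz_j\quad(1\le j\le k).
\]
The weights $w_i=i/(kz_i)$ are increasing. With $w_0=0$, summation by parts gives
\begin{align*}
\sum_{i=1}^kw_i\kappa_i&\le2k\sum_{j=1}^kz_j(w_j-w_{j-1})
=2k+2\sum_{j=2}^k(j-1)\Big(1-\frac{z_j}{z_{j-1}}\Big)\\
&\le2k+2\sum_{j=2}^k(j-1)\ln\frac{z_{j-1}}{z_j}
\le2k+2\sum_{j=1}^k\ln z_j=2k(1+\ln Y_p).
\end{align*}
By the AM--GM inequality, $\frac{k!}{k^k}\,Y_{p+1}^k=\prod_iw_i\kappa_i\le\big(2(1+\ln Y_p)\big)^k$. The lemma follows from $k!\ge(k/e)^k$. \qed

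\section{Lower Bounds for Longer Runs}\label{sec:lower}
We first deduce the lower bounds of Theorem~\ref{thm:long} from the following construction, and then prove the lower bound of Theorem~\ref{thm:2k}.

\begin{lemma}\label{lem:tower}
Let $B_1,\dots,B_p\ge16$ be powers of $4$ with $4^{B_{j+1}}\le B_j$ for $j<p$. Let $N$ be a multiple of $B=B_1\cdots B_p$, and let $\lambda=B_p/32$. There are a spanning set $Q\subset\R^N$ of size $(p+1)N-N/B+1$, a unit vector $u\in Q$ and an invertible matrix $\Lambda$ such that:
\begin{enumerate}
\item[(i)] $|\langle v,u\rangle|\le(\lambda N)^{-1/2}$ for all $v\in Q\setminus\{u\}$;
\item[(ii)] every run of Greedy with parameter $N$ on $\Lambda Q$ selects $\Lambda u$ last.
\end{enumerate}
\end{lemma}

\paragraph{Theorem~\ref{thm:long}(b): the parameters.}
The assumptions force $k\ge2^{1024}$ and $p\le\log^*k$. Let $B_1$ be the largest power of $4$ that is at most $k^{1/4}$, and let $B_{j+1}$ be the largest power of $4$ that is at most $\log_4B_j$. Then $B_{j+1}>\frac18\log_2B_j$. It follows that $B_2\ge(L_1-8)/32\ge L_1/64$, and inductively that $B_{j+1}\ge(L_j-6)/8\ge L_j/64$ for $2\le j<p$. Thus $B_p\ge16$ and $\lambda\ge2^{-11}L_{p-1}$.

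Since $k^{1/4}/4\le B\le B_1^2\le\sqrt k$, we can choose a multiple $N$ of $B$ with $n:=k-N\in[k^{3/4},2k^{3/4}]$. Put $\omega=(\lambda N)^{-1/2}$. As $\lambda\le k^{1/4}$, we have $2/n\le\omega\le1$.

\paragraph{The instance.}
We want $u$ to point in a new direction on each machine, without being noticed in the first $k$ steps. For $n<j\le k$, define
\[
g_i=e_i+\tfrac2ne_j\quad(i\le n),\qquad \bar g_j=\tfrac12\sum_{i\le n}g_i=\tfrac12\sum_{i\le n}e_i+e_j .
\]
Let $\iota$ be an isometry from $\R^N$ onto $\langle E_\eps g_1,\dots,E_\eps g_n\rangle^\perp$. Machine $j$ receives the points $E_\eps g_i$, together with
\[
\hat v=\langle v,u\rangle\,E_\eps\bar g_j+\delta\,\iota(\Lambda v)\qquad(v\in Q).
\]
One further machine receives $E_\eps e_1,\dots,E_\eps e_n$.

For $\delta=0$, Lemma~\ref{lem:graded} gives an $\eps$ for which machine $j$ first selects $E_\eps g_1,\dots,E_\eps g_n$, without ties. Fix this $\eps$. The same choices are then made for all small $\delta>0$.

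In the next $N$ steps, the distance of $\hat v$ from the current span is $\delta$ times the corresponding distance in $\Lambda Q$. After step $k$, only gains matter. There is an invertible linear map $\R^n\oplus\R^N\to\R^k$ that sends $(e_i,0)$ to $E_\eps g_i$ and $(0,v)$ to $\hat v$. So the gains also agree with those in $\Lambda Q$. By (ii), the point $\hat u$ is not selected in the first
\[
n+(p+1)N-N/B\ \ge\ (p+1)k-(2p+4)k^{3/4}\ \ge\ (p+1)k-k^{4/5}
\]
steps.

\paragraph{The ratio.}
Undo $E_\eps$ and let $\delta\to0$. The points $e_1,\dots,e_n,\bar g_{n+1},\dots,\bar g_k$ show that the optimum is at least $1$. By (i), each selected point has its first $n$ coordinates in $[-1,1]$, and its last $N$ coordinates have Euclidean norm at most $\omega$.

Form a matrix whose columns are $k$ selected points. Hadamard's inequality for its rows, followed by AM--GM for the last $N$ rows, bounds its squared determinant by $k^n(k\omega^2/N)^N\le(ek)^n\omega^{2N}$. Using $ek\lambda N\le k^3$, $k^{3n}\le2^k$ and $N\ge k/2$, we obtain
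\[
\alpha(k,t)\ge\frac{(\lambda N)^k}{(ek\lambda N)^n}\ge\Big(\frac{\lambda k}{4}\Big)^k\ge\big(2^{-13}kL_{p-1}\big)^k .
\]

\paragraph{The lower bound in Theorem~\ref{thm:long}(c).}
Let $\Gamma=\max\{2^{10},2^{13}\gamma\}$. We may assume $L_1>\Gamma$, since otherwise $\log^*k=O_\gamma(1)$. Take the largest $p$ with $L_{p-1}>\Gamma$. Then $p\ge\log^*k-\log^*\Gamma$, and part (b) gives $\alpha(k,pk)>(\gamma k)^k$.

\paragraph{The lower bound in Theorem~\ref{thm:2k}.}
Let $b$ be the least power of $4$ with $b\ge\max\{16,s+1\}$. If $b>k/64$, the claimed bound is $\Omega(k\log k)$, and it follows from Theorem~\ref{thm:long}(b) with $p=2$.

So let $b\le k/64$, $m=\lfloor k/(2b)\rfloor$ and $n=mb\le k/2$. Let $W$ be a $b\times b$ Hadamard matrix with entries $\pm1$. Let $U$ be the $n\times n$ matrix with $m$ identity blocks on the diagonal, blocks $-W/2$ directly above them, and zeros elsewhere. Put $w_1=\frac14e_{n-b+1}$, and $w_i=\frac12e_{n-b+i}$ for $2\le i\le b$.

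Block $a$ of $U^{-1}e_{n-b+i}$ is the $i$-th column of $(W/2)^{m-a}$. Hence the vectors $z_i=U^{-1}w_i$ are pairwise orthogonal, $z_1$ is strictly the shortest of them, and
\[
\|z_1\|\ge\tfrac14(\sqrt b/2)^{m-1}\ge\tfrac14\,b^{(m-1)/4}\ge\tfrac14\,b^{k/(16b)}\ge1 .
\]
Define the linear functional $\varphi(x)=\langle U^{-1}x,z_1\rangle/\|z_1\|$ on $\R^n$. It is at most $1$ in absolute value on the columns of $U$. It vanishes on $w_2,\dots,w_b$, and $\varphi(w_1)=\|z_1\|$.

For $n<j\le k$, let $P_j$ consist of $e_{n+1},\dots,e_k$ and the points $x+\varphi(x)e_j$, where $x$ ranges over the columns of $U$ and $w_1,\dots,w_b$. Let $P_0=\{e_1,\dots,e_n\}$, and apply $E_\eps$ to all these sets.

By Lemma~\ref{lem:graded}, machine $j$ first selects the points that come from the columns of $U$. They span the points that come from the $w_i$, so it next selects $e_{n+1},\dots,e_k$. In the basis chosen so far, the remaining points have coordinate vectors $(z_i,0)$. These are orthogonal, so the gain of the $i$-th one stays equal to $\|z_i\|^2$ until it is selected. As $s\le b-1$, the point $w_1+\|z_1\|e_j$ is not selected within $k+s$ steps.

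Undo the scaling. All selected points lie in $[-1,1]^k$, so any $k$ of them have Gram determinant at most $k^k$. The set $P_0$ and the points $w_1+\|z_1\|e_j$ have Gram determinant $\|z_1\|^{2(k-n)}\ge\|z_1\|^k$. Therefore
\[
\log\alpha(k,k+s)\ge k\Big(\frac{k\log b}{16b}-\log(4k)\Big)\ge\frac{k^2\log b}{32b}.
\]
The last step holds for large $k$, because $b\le k/64$ implies $\frac{k\log b}{16b}\ge4\log(k/64)$. Since $b=\Theta(s+1)$, this proves Theorem~\ref{thm:2k}.

\subsection{Proof of Lemma~\ref{lem:tower}}
The set $Q$ consists of $u$ and $p+1$ groups of points, which Greedy will exhaust one after another. The gains in group $j$ range over $B_j$ geometrically spaced scales. Every later point is spread evenly over these scales, so it looks smaller than it is by a factor of order $B_j$.

\paragraph{Construction.}
Index the coordinates by $x=(x_1,\dots,x_{p+1})\in[B_1]\times\dots\times[B_p]\times[N/B]$. Define
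\[
\rho_j(x)=B_{j+1}^2\,2^{x_{j+1}}\quad(0\le j<p),\qquad\rho_p(x)=\lambda .
\]
Since $32b^2\le2^b$ for $b\ge16$, we have for all $x$ and $1\le j\le p$ that
\begin{equation}\label{eq:rho}
\rho_j(x)\le B_j/32\qquad\text{and}\qquad\rho_{j-1}(x)\ge2B_j^2 .
\end{equation}
In particular $\rho_{j-1}\ge2\rho_j$ and $\rho_j\ge\lambda\ge1/2$.

Let $J$ be the $4\times4$ all-ones matrix, and let $H_j$ be the tensor power of $\frac12J-I$ of order $B_j$. It is orthogonal, has entries $\pm B_j^{-1/2}$, and fixes the all-ones vector. Let $\phi_{j,x}$ be column $x$ of the $N\times N$ matrix $H_1\otimes\dots\otimes H_{j-1}\otimes I$. The set $Q$ consists of:
\begin{itemize}
\item for $1\le j\le p$, \emph{group $j$}: the $N$ points $\phi_{j,x}/\sqrt{\rho_j(x)}$;
\item \emph{group $p+1$}: the $N-N/B$ points $2\,\chi\otimes e_i$, where $i\in[N/B]$ and $\chi$ is a nonconstant vector of the orthonormal Walsh basis of $\R^B$;
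\item the point $u=N^{-1/2}(1,\dots,1)$.
\end{itemize}
Let $\Lambda=\diag(\sqrt{\rho_0})$. Property (i) holds because $\langle\phi_{j,x},u\rangle=N^{-1/2}$ and group $p+1$ is orthogonal to $u$.

\paragraph{Three observations.}
Fix $j\le p$, and call each set $\{x:x_j=b\}$ a \emph{block}.
\begin{enumerate}
\item The function $\rho_{j-1}$ is constant on blocks, and doubles from one block to the next.
\item The vector $\phi_{j,x}$ is supported on the coordinates that agree with $x$ in positions $j,\dots,p+1$, and $\rho_j$ is constant on these. So the outer products of the group-$j$ points of a block sum to $\diag(1/\rho_j)$ restricted to that block.
\item Call a point \emph{later} if it is $u$ or belongs to a group after $j$. A later point has squared norm at most $4$, and this is divided equally among the $B_j$ blocks.
\end{enumerate}
By the second observation and $\rho_{i-1}\ge2\rho_i$, for $2\le j\le p+1$ the outer products of all points in groups $1,\dots,j-1$ sum to a matrix $A'$ with
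\begin{equation}\label{eq:sandwich}
\diag(1/\rho_{j-1})\preceq A'\preceq2\diag(1/\rho_{j-1}).
\end{equation}

\paragraph{Greedy exhausts the groups in order.}
Suppose that Greedy has selected groups $1,\dots,j-1$, a proper subset of group $j\le p$, and nothing else. Let $A$ be the sum of $qq^\T$ over the selected $q\in Q$. Greedy now selects a point $v$ of largest \emph{score}. For $j=1$, the score is the squared distance of $\Lambda v$ from the span of the selected points of $\Lambda Q$. For $j\ge2$, it is the gain $v^\T A^{-1}v$.

Call a block \emph{open} if it contains an unselected point of group $j$. Let $M$ be the largest value of $\rho_{j-1}$ on an open block, and let $v=\phi/\sqrt{\rho_j(x)}$, with $\phi=\phi_{j,x}$, be an unselected point of that block. If $j=1$, its score is $M/\rho_1(x)$. If $j\ge2$, then $\phi^\T A\phi\le2/M$ by \eqref{eq:sandwich}, because $\phi$ is orthogonal to the selected points of group $j$. So $\phi^\T A^{-1}\phi\ge M/2$. In both cases \eqref{eq:rho} shows that the score of $v$ is at least $16M/B_j$.

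Now consider a later point. The values of $\rho_{j-1}$ on the open blocks sum to at most $2M$. If $j=1$, the score of the point is therefore at most $8M/B_j$. If $j\ge2$, then $A$ dominates the diagonal matrix that equals $1/\rho_{j-1}$ on open blocks and $32/B_j$ on the others. So the score is at most
\[
\frac4{B_j}\cdot2M+4\cdot\frac{B_j}{32}<\frac{16M}{B_j},
\]
where we used $M\ge2B_j^2$. Thus the next point again belongs to group $j$.

Finally, suppose that groups $1,\dots,p$ and a proper subset of group $p+1$ have been selected. By \eqref{eq:sandwich}, the gain of $u$ is at most $\lambda$. An unselected point of group $p+1$ has norm $2$ and is orthogonal to the selected points of its group. By \eqref{eq:sandwich} again, its gain is at least $2\lambda$. Hence $u$ is selected last. \qed

\section{Conclusion}
In the worst case, Greedy with $k$ steps is far from optimal as a composable core-set: its factor is $2^{k^2+O(k\log k)}$. The remedy is to let it continue with the $k$-DPP normalizer as its objective. Then $3k$ steps come within $(\log k)^k$, up to $2^{O(k)}$, of the factor $O(k)^k$, and $\Theta(k\log^*k)$ steps are necessary and sufficient to reach it.

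Our hard instances have coordinates on very different scales and are partitioned adversarially, so they do not conflict with the experiments of \cite{IMOR19,GMS23}. It would be interesting to determine the factor of Greedy in terms of the condition number of the data. The leading constant in Theorem~\ref{thm:2k} for $s\ge1$ also remains open.

\end{document}
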